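\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Kcal{\mathcal K}
\newcommand\Hcal{\mathcal H}
\newcommand\del{\partial}
\newcommand\delu{\underline{\partial}}
\newcommand\RR{\mathbb R}
\newcommand\vep{\varepsilon}

\begin{document}
\title{Global solutions of a semi-linear wave-Klein-Gordon system in two space dimensions:\\
a proof by energy estimates alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Y. Ma's small data global existence theorem for a
wave-Klein-Gordon system with semi-linear interactions in two space dimensions.
In hyperbolic coordinates the wave equation is damped, and the Poincar\'e inequality of
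the hyperbolic plane makes this damping strong enough to absorb the critical
Klein-Gordon source. The proof needs only two energy identities and the Sobolev
inequality. It uses neither the fundamental solution nor any integration along curves.
\end{abstract}

\section{Introduction}
\subsection{Objective}
This article concerns the system
\begin{equation}\label{eq main}
\left\{
\aligned
&\Box u = f := v\left(A^{\alpha}\del_{\alpha}v + Rv\right)
   + Q^{\alpha\beta}\del_{\alpha}v\del_{\beta}v,
\\
&\Box v + v = g := P^{\alpha\beta}\del_{\alpha}u\del_{\beta}u
\endaligned
\right.
\end{equation}
in $\RR^{2+1}$. Here $\Box=\del_t^2-\del_1^2-\del_2^2$, the coefficients are constant,
and $P$ satisfies the null condition
\begin{equation}\label{eq null}
P^{\alpha\beta}\xi_\alpha\xi_\beta=0\quad\text{whenever}\quad \xi_0^2=\xi_1^2+\xi_2^2.
\end{equation}
Y. Ma \cite{M17} proved that small, regular, compactly supported data lead to global
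solutions. Our objective is a simpler proof of that theorem.

The study of such systems rests on the vector field method of S. Klainerman \cite{Kl}
(see also L. H\"ormander \cite{Ho}) and on the normal forms of J. Shatah \cite{Sh}.
Coupled systems in three space dimensions were treated by S. Katayama \cite{Ka} and, on
hyperboloids, by P. LeFloch and Y. Ma \cite{LM}. The obstacle in two dimensions is that
the $L^2$ norm of $f$ is in general not integrable in time, even when $v$ is a free
solution.

In \cite{M17} this obstacle is overcome by three pointwise arguments: an integration of
the Klein-Gordon equation along rays, a case-by-case analysis of Kirchhoff's formula, and
an integration of the wave equation along hyperbolas. The later article \cite{M21} allows
more terms in the wave equation. It uses the conformal energy together with the last two
of these arguments. S. Dong and Z. Wyatt \cite{DW} treat the case $f=v^2$ without
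\eqref{eq null}, combining weighted and conformal energies with Ma's estimate of
Kirchhoff's formula. Each of these proofs passes through the sharp decay of $\del u$.

We show that for \eqref{eq main} this sharp decay is unnecessary. All three pointwise
arguments can be dropped, and no conformal energy is needed, once $u$ is measured in an
energy adapted to the hyperbolic plane.

The separate ingredients are known. The relation between waves in Minkowski space and in
hyperbolic space was exploited by D. Tataru \cite{Ta}, and the Poincar\'e inequality that
we use is H. McKean's \cite{Mc}. Energies with a cross term, combined with a spectral
gap, were used in relativity by Y. Choquet-Bruhat and V. Moncrief \cite{CM} and by
L. Andersson and V. Moncrief \cite{AM}. The closest such argument is that of J. Wang and
W. Yuan \cite{WY} on the open Milne space-time in $3+1$ dimensions. The scaling multiplier
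appears for three-dimensional wave-Klein-Gordon systems in \cite{LOT,LiM}, and the
weighted Sobolev inequalities below are special cases of those of W. Wong \cite{Wo}.
Finally, proposition \ref{prop KG} is an energy version of the substitution
$v\mapsto v-g$ of \cite{Ka,M17}, and as in \cite{DW} we apply it only below the top
order. Our contribution is the observation that these tools close the estimates for
\eqref{eq main} by themselves. We prove all of them here, and take from the literature
only the local theory and the Sobolev embedding on a disc.

\subsection{Basic notation and statement of the main result}
Greek indices range over $\{0,1,2\}$, the indices $a,b$ range over $\{1,2\}$, and
repeated indices are summed. For $t>|x|$ put $s:=\sqrt{t^2-|x|^2}$. Let $\Hcal_s$ be the
level sets of $s$, and let $\Kcal:=\{t>|x|+1\}$. Functions on $\Hcal_s$ are regarded as
functions of $x$, so that $\Hcal_2\cap\Kcal$ is the disc $\{|x|<3/2\}$.

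\begin{theorem}\label{thm main}
Assume \eqref{eq null} and let $N\geq 8$ be an integer. There are constants
$\vep_0,C>0$, depending only on $N$ and on the coefficients of \eqref{eq main}, with the
following property. If the data
$$
(u,\del_tu,v,\del_tv)|_{\Hcal_2}=(u_0,u_1,v_0,v_1)
$$
are supported in $\Hcal_2\cap\Kcal$ and satisfy
\begin{equation}\label{eq data}
\|u_0\|_{H^N}+\|v_0\|_{H^N}+\|u_1\|_{H^{N-1}}+\|v_1\|_{H^{N-1}}\leq\vep\leq\vep_0,
\end{equation}
then the local solution of \eqref{eq main} extends to all $s\geq2$. Moreover,
\begin{equation}\label{eq decay}
|v|+|\del v|\leq C\vep t^{-1},\qquad |u|\leq C\vep(s/t)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{M17}, which asserts global existence for some
$N\geq11$. The hypothesis there omits $\|u_0\|_{L^2}$, but this norm is controlled by
$\|\nabla u_0\|_{L^2}$ because $u_0$ is supported in a fixed disc. The sharper pointwise
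bounds derived during the proof in \cite{M17} are not part of that theorem, and we do not
recover them.
\end{remark}

\subsection{Sketch of the proof}
With $\log s$ as time, and a dot for the corresponding derivative, the wave equation
becomes
$$
\ddot u+\dot u-\Delta u=s^2f,
$$
where $\Delta$ is the Laplacian of the hyperbolic plane. Since $-\Delta\geq1/4$, a
bounded source produces a bounded solution. When the energy of $v$ is bounded, $s^2f$ is
such a source. So $u$ inherits the bounds of $v$ with no logarithmic loss.

By the null condition, $g$ is a constant multiple of $s^{-2}(\dot u^2-|\nabla u|^2)$,
with $\nabla$ the hyperbolic gradient. Its $L^2$ norm therefore has size $s^{-1}$. This
is enough for the top-order energy of $v$, which we allow to grow like $s^{1/2}$. Below
the top order we integrate by parts in time, which replaces $g$ by $(s/t)\del_tg$. This
costs one derivative and gains a factor $s^{-1}$, so the source becomes $O(s^{-3/2})$ and
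is integrable.

Section \ref{sec tools} collects the basic tools. Sections \ref{sec wave} and
\ref{sec KG} contain the two energy estimates, and sections
\ref{sec boot}--\ref{sec end} contain the bootstrap argument.

\section{Basic tools}\label{sec tools}
Throughout, $\phi,\psi$ are smooth functions on a region $\{2\leq s\leq s_1\}$, supported
in $\Kcal$. The letter $C$ denotes constants depending only on $N$ and on the system.

\subsection{The hyperbolic coordinates}
We use the coordinates $(s,y)$, where
$$
y:=x/s,\qquad \omega:=t/s=\sqrt{1+|y|^2},\qquad d\mu:=\omega^{-1}dy .
$$
In $\Kcal$ one has $|y|<s/2$, so $\phi$ has compact support on each hyperboloid. The
volume element is $dt\,dx=(s/t)\,ds\,dx=s^2ds\,d\mu$. We write $\|\cdot\|_s$ for the
norm of $L^2(\Hcal_s,dx)$ and $\|\cdot\|_{s,\mu}$ for that of $L^2(\Hcal_s,d\mu)$. On
$\Hcal_s$ one has $dx=s^2\omega\,d\mu$, hence
\begin{equation}\label{eq norms}
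\|\phi\|_s=s\|\omega^{1/2}\phi\|_{s,\mu}\geq s\|\phi\|_{s,\mu}.
\end{equation}

The scaling field and the Lorentz boosts are
$$
S:=t\del_t+x^a\del_a=s\del_s,\qquad L_a:=x^a\del_t+t\del_a=\omega\del_{y^a}.
$$
We also introduce $Y=(Y_0,Y_1,Y_2)$ and $D$ by
\begin{equation}\label{eq Y}
Y_0:=y^a\del_{y^a}=\frac{y^a}{\omega}L_a,\qquad Y_a:=\del_{y^a}=\frac1\omega L_a,\qquad
D\phi:=(\phi,S\phi,Y\phi).
\end{equation}
The coefficients $y^a/\omega$ and $1/\omega$ are bounded by $1$, and $S$ commutes with
$L_a$ and $Y$. The chain rule gives
\begin{equation}\label{eq chain}
(s/t)\del_t=s^{-1}(S-Y_0),\qquad \del_a=s^{-1}\big(Y_a-y^a(S-Y_0)\big).
\end{equation}
Substituting this in $Q_0(\phi,\psi):=\del_t\phi\del_t\psi-\del_a\phi\del_a\psi$, we find
\begin{equation}\label{eq Q0}
s^2Q_0(\phi,\psi)=S\phi\,S\psi-Y\phi\cdot Y\psi .
\end{equation}
This identity expresses the inverse Minkowski metric in the coordinates $(s,y)$. Together
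with the volume element $s^2ds\,d\mu$, it yields
\begin{equation}\label{eq box}
s^2\Box=S^2+S-\Delta,\qquad
\Delta\phi:=\omega\,\del_{y^a}\big(\omega^{-1}(Y_a\phi+y^aY_0\phi)\big).
\end{equation}
In particular $\int\psi\Delta\phi\,d\mu=-\int Y\phi\cdot Y\psi\,d\mu$. Expanding
$\Delta$, and then using \eqref{eq Y} and $Y_0(y^a/\omega)+Y_a(1/\omega)=0$, we also get
\begin{equation}\label{eq Delta}
\Delta=Y_0^2+Y_1^2+Y_2^2+Y_0=\frac{y^a}{\omega}Y_0L_a+\frac1\omega Y_aL_a+Y_0 .
\end{equation}

\subsection{The commutators and the null form}
We denote by $Z^I$ any product of $|I|$ fields taken from $\{\del_\alpha,L_a\}$, and by
$L^J$ any product of $|J|$ boosts. Each field $Z$ commutes with $\Box$, and
$[Z,\del_\alpha]$ is a constant linear combination of the $\del_\beta$. Each $Z$ is a
Killing field, so
\begin{equation}\label{eq Leibniz}
ZQ_0(\phi,\psi)=Q_0(Z\phi,\psi)+Q_0(\phi,Z\psi).
\end{equation}

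Take $\xi=(\pm1,\theta)$ with $|\theta|=1$ in \eqref{eq null}. This gives
$P^{0a}+P^{a0}=0$ and $P^{ab}\theta_a\theta_b=-P^{00}$, and therefore
\begin{equation}\label{eq g}
g=P^{00}Q_0(u,u).
\end{equation}

\begin{lemma}\label{lem null}
Put $\phi^*:=|D\phi|+\sum_a|DL_a\phi|+s^2|\Box\phi|$. Then
$$
|Q_0(\phi,\psi)|\leq s^{-2}|D\phi||D\psi|,\qquad
|(s/t)\del_tQ_0(\phi,\psi)|\leq Cs^{-3}\big(\phi^*|D\psi|+|D\phi|\psi^*\big).
$$
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq Q0}. For the second, by \eqref{eq Y} and
\eqref{eq chain} it suffices to bound $s^{-1}L_aQ_0$ and $s^{-1}SQ_0$. The former is
covered by \eqref{eq Leibniz} and the first bound. For the latter, \eqref{eq Q0} gives
$$
SQ_0(\phi,\psi)=Q_0(S\phi,\psi)+Q_0(\phi,S\psi)-2Q_0(\phi,\psi),
$$
so we only need $|DS\phi|\leq C\phi^*$. Now $|YS\phi|\leq C\sum_a|SL_a\phi|$ by
\eqref{eq Y}. Also $S^2\phi=s^2\Box\phi-S\phi+\Delta\phi$, and
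$|\Delta\phi|\leq C\phi^*$ by \eqref{eq Delta}.
\end{proof}

\subsection{The Klainerman-Sobolev inequalities}
\begin{lemma}\label{lem Sobolev}
On $\Hcal_s$,
$$
t|\phi|\leq C\sum_{|J|\leq2}\|L^J\phi\|_s,\qquad
\omega^{1/2}|\phi|\leq C\sum_{|J|\leq2}\|L^J\phi\|_{s,\mu}.
$$
\end{lemma}
\begin{proof}
Fix $y_0$ and let $\omega_0=\omega(y_0)$. On the disc $B=\{|y-y_0|\leq\omega_0/2\}$ we
have $\omega_0/2\leq\omega\leq3\omega_0/2$. Apply the embedding $H^2\subset L^\infty$ on
$\{|z|\leq1/2\}$ to $z\mapsto\phi(s,y_0+\omega_0z)$. Since $\omega\del_{y^a}=L_a$ and
$\omega^2\del_{y^a}\del_{y^b}=L_aL_b-(y^a/\omega)L_b$, we obtain
$$
\omega_0^2|\phi(s,y_0)|^2\leq C\sum_{|J|\leq2}\int_B|L^J\phi|^2dy .
$$
The two bounds follow from $dy=s^{-2}dx$ and from $dy\leq\frac32\omega_0\,d\mu$ on $B$,
respectively.
\end{proof}

\subsection{The local theory}\label{subsec local}
By \eqref{eq chain} and \eqref{eq box}, in the variables $(s,y)$ the system
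\eqref{eq main} is a semi-linear wave system with smooth coefficients and data on
$\{s=2\}$. By finite speed of propagation the solution is supported in $\Kcal$, so the
growth of the coefficients for large $|y|$ plays no role. We use the following standard
facts (see for instance \cite[Chapter 16]{Tay}), valid for $H^N\times H^{N-1}$ data of
any size supported in $\Hcal_2\cap\Kcal$.
\begin{itemize}
\item There is a unique maximal solution in $C([2,T);H^N_y)\cap C^1([2,T);H^{N-1}_y)$.
If $T<\infty$, its $H^N\times H^{N-1}$ norm is unbounded as $s\to T$.
\item The solution is smooth if the data are smooth. It depends continuously on the data
on each compact subinterval of $[2,T)$.
\end{itemize}

\section{The damped energy estimate for the wave equation}\label{sec wave}
Define $W(s,\phi)\geq0$ by
$$
W(s,\phi)^2:=\int_{\Hcal_s}\Big(\big(S\phi+\tfrac12\phi\big)^2+\tfrac14\phi^2
+|Y\phi|^2\Big)d\mu ,
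$$
so that $\|D\phi\|_{s,\mu}\leq CW(s,\phi)$. The point of the next estimate is that the
source enters through a supremum in time and not through an integral.

\begin{proposition}\label{prop wave}
For $2\leq s\leq s_1$,
\begin{equation}\label{eq wave}
W(s,\phi)\leq W(2,\phi)+10\sup_{2\leq\tau\leq s}\tau\|\Box\phi\|_\tau .
\end{equation}
\end{proposition}
\begin{proof}
We have $\del_{y^a}(y^a/\omega)=2/\omega-|y|^2/\omega^3\geq1/\omega$, so
$$
\int\phi^2d\mu\leq\int\phi^2\,\del_{y^a}(y^a/\omega)\,dy=-2\int\phi\,Y_0\phi\,d\mu .
$$
This gives the Poincar\'e inequality $\|\phi\|_{s,\mu}\leq2\|Y\phi\|_{s,\mu}$. Writing
$W=W(s,\phi)$, we deduce
\begin{equation}\label{eq coercive}
W^2\leq\int\Big(\tfrac32(S\phi)^2+\phi^2+|Y\phi|^2\Big)d\mu
\leq5\int\big((S\phi)^2+|Y\phi|^2\big)d\mu .
\end{equation}
Next, multiply $S^2\phi+S\phi-\Delta\phi=s^2\Box\phi$ by $2S\phi+\phi$ and integrate with
respect to $d\mu$:
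\begin{equation}\label{eq identity}
s\frac{d}{ds}W^2+\int\big((S\phi)^2+|Y\phi|^2\big)d\mu
=\int(2S\phi+\phi)\,s^2\Box\phi\,d\mu .
\end{equation}
It suffices to prove \eqref{eq wave} at $s=s_1$. Let $M$ be the corresponding supremum.
By \eqref{eq norms}, the right-hand side of \eqref{eq identity} is at most
$2WM\leq\frac1{10}W^2+10M^2$. With \eqref{eq coercive} this gives
$$
s\frac{d}{ds}W^2+\frac1{10}\big(W^2-100M^2\big)\leq0 .
$$
So $s^{1/10}(W^2-100M^2)$ is non-increasing, and $W^2\leq W(2,\phi)^2+100M^2$.
\end{proof}

\section{The energy estimate for the Klein-Gordon equation}\label{sec KG}
Let $\delu_a:=\del_a+(x^a/t)\del_t$, and define the usual energy norm $E(s,\phi)\geq0$ by
$$
E(s,\phi)^2:=\int_{\Hcal_s}\Big(|(s/t)\del_t\phi|^2+\sum_a|\delu_a\phi|^2+\phi^2\Big)dx .
$$
It controls $\|\phi\|_s$ and $\|(s/t)\del_\alpha\phi\|_s$.

\begin{proposition}\label{prop KG}
If $\Box\phi+\phi=G$, then for $2\leq s\leq s_1$,
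\begin{align}
E(s,\phi)&\leq E(2,\phi)+\int_2^s\|G\|_\tau\,d\tau,\label{eq KG1}
\\
E(s,\phi)&\leq E(2,\phi)+2\sup_{2\leq\tau\leq s}\|G\|_\tau
+\int_2^s\|(\tau/t)\del_tG\|_\tau\,d\tau.\label{eq KG2}
\end{align}
\end{proposition}
\begin{proof}
Let $h$ be either $0$ or $G$. Define $E_h$ like $E$, with $(\phi-h)^2$ in place of the
last term $\phi^2$. By the triangle inequality, $|E_h-E|\leq\|h\|_s$. The equation gives
$$
\del_t\Big(\sum_\alpha|\del_\alpha\phi|^2+(\phi-h)^2\Big)-2\del_a(\del_t\phi\,\del_a\phi)
=2\del_t\phi\,(G-h)-2(\phi-h)\del_th .
$$
Integrate between $\Hcal_2$ and $\Hcal_s$. The flux through $\Hcal_s$ is
$$
\int_{\Hcal_s}\Big(\sum_\alpha|\del_\alpha\phi|^2+2(x^a/t)\del_t\phi\,\del_a\phi
+(\phi-h)^2\Big)dx=E_h^2 .
$$
Since $dt\,dx=(s/t)\,ds\,dx$, differentiation in $s$ yields
$$
\frac{d}{ds}E_h^2=2\int_{\Hcal_s}\frac st\Big(\del_t\phi\,(G-h)-(\phi-h)\del_th\Big)dx
\leq2E_h\big(\|G-h\|_s+\|(s/t)\del_th\|_s\big).
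$$
Integrating this inequality, we get \eqref{eq KG1} when $h=0$ and \eqref{eq KG2} when
$h=G$.
\end{proof}

\section{Initialization of the bootstrap argument}\label{sec boot}
\subsection{The bootstrap assumption}
Until the last paragraph of the proof, the data are smooth and $0<\vep\leq1$. Put
$n:=N-1\geq7$. This lower bound ensures that, for integers $j,k\geq0$,
\begin{equation}\label{eq split}
j+k\leq n\quad\Longrightarrow\quad\min(j,k)\leq n-4 .
\end{equation}

On $\Hcal_2$ we have $\|\del_s^j(u,v)\|_{H^{N-j}_y}\leq C\vep$ for $0\leq j\leq N$. For
$j\leq1$ this follows from \eqref{eq data} and \eqref{eq chain}. For larger $j$ it
follows by induction: solve the equations for $\del_s^2(u,v)$, differentiate in $s$, and
use $H^p\cdot H^q\subset H^q$ for $p\geq\max(q,2)$, $q\geq0$. Hence there is $C_0>0$,
depending only on $N$ and on the system, such that
\begin{equation}\label{eq initial}
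W(2,Z^Iu)+E(2,Z^Iv)\leq C_0\vep,\qquad|I|\leq n .
\end{equation}

Set $\eta:=4C_0\vep$ and take $\vep_0$ so small that $\eta\leq1$. Let $\delta_k:=0$ for
$k\leq n-1$, and $\delta_n:=1/2$. We assume that on an interval $[2,s_1]\subset[2,T)$,
\begin{equation}\label{eq boot}
E(s,Z^Iv)\leq\eta s^{\delta_{|I|}},\qquad|I|\leq n .
\end{equation}
No assumption is made on $u$. We shall show that, for $\vep_0$ small, \eqref{eq boot}
implies the same bounds with $\eta/2$ in place of $\eta$.

\subsection{Basic $L^2$ and $L^\infty$ bounds}
Let $V_k:=\sum_{|I|\leq k}\big(|Z^Iv|+|\del Z^Iv|\big)$. By \eqref{eq boot} and lemma
\ref{lem Sobolev},
\begin{equation}\label{eq V}
\|(s/t)V_k\|_s\leq C\eta s^{\delta_k}\quad(k\leq n),\qquad V_{n-4}\leq C\eta t^{-1}.
\end{equation}
The second bound has no growth factor because it uses $\|Z^Iv\|_s$ only for
$|I|\leq n-1$. By the Leibniz rule and \eqref{eq split},
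$|Z^If|\leq CV_{n-4}V_{|I|}$ for $|I|\leq n$. Since $t^{-1}=s^{-1}(s/t)$, we obtain
\begin{equation}\label{eq f}
s\|Z^If\|_s\leq C\eta^2s^{\delta_{|I|}}\quad(|I|\leq n),\qquad
|Z^If|\leq C\eta^2t^{-2}\quad(|I|\leq n-4).
\end{equation}

\section{Estimates on the wave component}
Let $U_k:=\sum_{|I|\leq k}\big(|DZ^Iu|+s^2|Z^If|\big)$.

\begin{lemma}\label{lem U}
If \eqref{eq boot} holds, then
\begin{equation}\label{eq U}
\|U_k\|_{s,\mu}\leq C\eta s^{\delta_k}\quad(k\leq n),\qquad
\omega^{1/2}U_{n-4}\leq C\eta .
\end{equation}
\end{lemma}
\begin{proof}
The terms $s^2|Z^If|$ satisfy both bounds by \eqref{eq f} and \eqref{eq norms}. Apply
proposition \ref{prop wave} to $\Box Z^Iu=Z^If$. By \eqref{eq initial} and \eqref{eq f},
$$
\|DZ^Iu\|_{s,\mu}\leq CW(s,Z^Iu)\leq C\eta s^{\delta_{|I|}},\qquad|I|\leq n,
$$
which proves the first bound. Now let $\phi=Z^Iu$ with $|I|\leq n-4$. By \eqref{eq Y},
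$|D\phi|\leq C(|\phi|+|S\phi|+\sum_a|L_a\phi|)$. We apply the second inequality of lemma
\ref{lem Sobolev} to each term and use $[S,L_a]=0$. This gives
$\omega^{1/2}|D\phi|\leq C\|U_{n-1}\|_{s,\mu}\leq C\eta$.
\end{proof}

\section{Refined energy estimate and conclusion}\label{sec end}
\begin{lemma}\label{lem g}
If \eqref{eq boot} holds, then
\begin{align}
\|Z^Ig\|_s&\leq C\eta^2s^{-1+\delta_{|I|}},&&|I|\leq n,\label{eq g1}
\\
\|(s/t)\del_tZ^Ig\|_s&\leq C\eta^2s^{-3/2},&&|I|\leq n-1.\label{eq g2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq Leibniz} and \eqref{eq g}, $Z^Ig$ is a constant linear combination of terms
$Q_0(Z^Ju,Z^Ku)$ with $|J|+|K|=|I|$. In the notation of lemma \ref{lem null},
$(Z^Ju)^*\leq U_{|J|+1}$. That lemma and \eqref{eq split} therefore give
$$
|Z^Ig|\leq Cs^{-2}U_{n-4}U_{|I|}\quad(|I|\leq n),\qquad
|(s/t)\del_tZ^Ig|\leq Cs^{-3}U_{n-4}U_n\quad(|I|\leq n-1).
$$
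Both claims follow, because by \eqref{eq norms} and \eqref{eq U}, for $k\leq n$,
\[
\|U_{n-4}U_k\|_s=s\|\omega^{1/2}U_{n-4}U_k\|_{s,\mu}\leq C\eta^2s^{1+\delta_k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm main}]
We apply proposition \ref{prop KG} to $\Box Z^Iv+Z^Iv=Z^Ig$. For $|I|=n$, the bounds
\eqref{eq KG1}, \eqref{eq initial} and \eqref{eq g1} give
$$
E(s,Z^Iv)\leq\frac\eta4+C\eta^2\int_2^s\tau^{-1/2}d\tau
\leq\Big(\frac\eta4+C\eta^2\Big)s^{1/2}.
$$
For $|I|\leq n-1$, the bounds \eqref{eq KG2}, \eqref{eq initial}, \eqref{eq g1} and
\eqref{eq g2} give
$$
E(s,Z^Iv)\leq\frac\eta4+C\eta^2+C\eta^2\int_2^s\tau^{-3/2}d\tau\leq\frac\eta4+C\eta^2 .
$$
The constants do not depend on $s_1$. Choose $\vep_0$ so that $C\eta\leq1/4$. Then
\eqref{eq boot} holds on $[2,s_1]$ with $\eta/2$ in place of $\eta$. At $s=2$ it holds
with $\eta/4$, by \eqref{eq initial}. By continuity, \eqref{eq boot} holds on all of
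$[2,T)$, and so do \eqref{eq V} and \eqref{eq U}. These include \eqref{eq decay}.

When $s$ is bounded, $\omega$ is bounded in $\Kcal$, and $L_a=\omega\del_{y^a}$. So
\eqref{eq boot} and \eqref{eq U}, applied to products of boosts, bound the
$H^N\times H^{N-1}$ norm of the solution by $\vep$ times a function of $s$ which is
locally bounded on $[2,\infty)$ and independent of the data. By subsection
\ref{subsec local}, $T=\infty$.

Finally, consider general data satisfying \eqref{eq data}, with maximal time $T$.
Mollification at small scales preserves \eqref{eq data} and the support condition. The
resulting smooth solutions are global, and they converge to $(u,v)$ on compact
subintervals of $[2,T)$. The bound on the $H^N\times H^{N-1}$ norm and the bounds
\eqref{eq decay} pass to the limit. Hence $T=\infty$ in this case too.
\end{proof}

\end{document}
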